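\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{Rank $3$ vector bundles on $\CP^5$ and complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opie proved that integers $a_1,a_2,a_3$ satisfying the Schwarzenberger condition are the Chern classes of exactly three rank $3$ bundles on $\CP^5$ if $3$ divides $a_1$ and $a_2$, and of exactly one otherwise. She distinguished the three bundles by an invariant $\rho$ built from topological modular forms.

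We give a short, elementary proof of this classification. The count is read off from Wu's formula for $P^1c_4$. The invariant comes from complex conjugation, which acts on the three bundles as a reflection: $\rho(V)$ is the difference between $V$ and its conjugate. The proof uses no localization, no spectral sequences and no modular forms. In a separate final section we check that the invariant so defined is equal to Opie's.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Complex vector bundles of rank $r$ on a finite complex are classified by maps to $BU(r)$, and their stable classes by maps to $BU$. On $\CP^n$, the Chern classes determine the stable class. When $1<r<n$, however, a stable class can have several representatives of rank $r$.

\begin{q}\label{q}
How many rank $r$ bundles on $\CP^n$ have given Chern classes, and what tells them apart?
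\end{q}

Atiyah and Rees \cite{AR} settled the case of rank $2$ on $\CP^3$, where a $\Z/2$-valued invariant is needed when $c_1$ is even. Switzer \cite{Switzer} counted rank $2$ bundles on $\CP^5$, and Hu \cite{Hu} counted stably trivial bundles of ranks $n-1$ and $n-2$ on $\CP^n$. For rank $3$ on $\CP^5$, both parts of Question~\ref{q} were answered by Opie. Our purpose is to give a simpler proof of her theorem.

Given $a=(a_1,a_2,a_3)\in\Z^3$, let $\V_a$ be the set of isomorphism classes of rank $3$ bundles on $\CP^5$ with Chern classes $a_1,a_2,a_3$. Factor $1+a_1y+a_2y^2+a_3y^3=\prod_{j=1}^3(1+d_jy)$ over $\C$. The \emph{Schwarzenberger condition} $S_5$ is that $\sum_j\binom{d_j}{r}$ be an integer for $2\le r\le 5$.

\begin{thm}[Opie \cite{Opie}]\label{thm:main}
The set $\V_a$ is nonempty if and only if $a$ satisfies $S_5$. In that case it has
\begin{itemize}
\item three elements if $a_1\equiv a_2\equiv 0\pmod 3$, and
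\item one element otherwise.
\end{itemize}
In the first case, a bundle is determined by $c_1,c_2,c_3$ and a $\Z/3$-valued invariant $\rho$.
\end{thm}

As in \cite{Opie}, we compare bundles by changing them on the top cell.

\begin{const}\label{const:action}
Collapsing the boundary of the unit ball in $\C^5=\CP^5\setminus\CP^4$ gives a pinch map $\CP^5\to\CP^5\vee S^{10}$. For $V\colon\CP^5\to BU(3)$ and $\sigma\in\pi_{10}BU(3)$, let $\sigma\cdot V$ be the pinch map followed by $V\vee\sigma$. This defines an action of $\pi_{10}BU(3)\cong\Z/3$ on each set $\V_a$.
\end{const}

The count in Theorem~\ref{thm:main} follows from a statement about this action, also due to Opie.

\begin{thm}\label{thm:count}
The set $\V_a$ is nonempty if and only if $a$ satisfies $S_5$. In that case $\pi_{10}BU(3)$ acts transitively on $\V_a$. The action is free if $a_1\equiv a_2\equiv0\pmod 3$ and trivial otherwise.
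\end{thm}

It remains to single out an origin in each three-element set $\V_a$. Let $\tau$ be complex conjugation on $\CP^5$, and put
\[V^\dagger=\tau^*\overline V.\]
The bundles $V$ and $V^\dagger$ have the same Chern classes. Since $\tau$ reverses the orientation of $\CP^5$, the involution $\dagger$ turns out to be a reflection of $\V_a$, and a reflection of $\Z/3$ has exactly one fixed point. This gives our definition of $\rho$.

\begin{thm}\label{thm:rho}
Suppose that $a$ satisfies $S_5$ and $a_1\equiv a_2\equiv0\pmod3$. For $V\in\V_a$, let $\rho(V)\in\pi_{10}BU(3)$ be the unique element with
\[V^\dagger\cong\rho(V)\cdot V.\]
Then $\rho(\sigma\cdot V)=\rho(V)+\sigma$ for all $\sigma$. In particular, $\rho\colon\V_a\to\pi_{10}BU(3)\cong\Z/3$ is a bijection.
\end{thm}

Theorems~\ref{thm:count} and~\ref{thm:rho} together give Theorem~\ref{thm:main}.

We now compare this with earlier proofs. Opie obtains the count from a Postnikov tower for the $3$-completion of $BU(3)$. Hu and Opie \cite{HO} have since extended it to rank $n$ bundles on $\CP^{n+2}$ for all odd $n$. Their $3$-primary argument \cite[Section 4]{HO} is the closest to ours. They build a Moore--Postnikov tower over $BU$, obtain a $k$-invariant from Wu's formula for $P^1c_{n+1}$, and study it with Serre spectral sequences. The same formula drives our count, and its use for second obstructions is classical \cite{EThomas}. We apply it directly, as a functional operation in the sense of Steenrod \cite{Steenrod}, so that no tower or completion is needed.

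The larger saving is in the invariant. In \cite[Sections 3 and 4]{Opie} it is obtained by constructing a $\tmf$-cohomology class on the $26$-skeleton of a Thom spectrum and then choosing $\tmf$-orientations by means of the stable Adams conjecture. Theorem~\ref{thm:rho}, whose proof takes a few lines, replaces all of this. The involution $\dagger$ is familiar from Atiyah's Real $K$-theory \cite{Atiyah}, but we know of no earlier use of it to define $\rho$.

\subsection{Paper outline}

Section~\ref{sec:count} proves Theorem~\ref{thm:count} and Section~\ref{sec:rho} proves Theorem~\ref{thm:rho}. These two sections are the whole proof of Theorem~\ref{thm:main}, and they use no result of \cite{Opie} or \cite{HO}. Section~\ref{sec:compare} recalls Opie's definition of $\rho$ and shows that it gives the same function as ours.

\subsection{Conventions}

\begin{itemize}
\item Bundles are complex and topological, and are identified with their classifying maps.
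\item We write $X=\CP^5$ and $Y=\CP^4$, and $x\in H^2(X)$ for the hyperplane class. Thus $c_i(V)=a_ix^i$ for $V\in\V_a$.
\item The group $H^*(BU,BU(n))$ is the ideal of $H^*(BU)$ generated by the $c_i$ with $i>n$. We write $\hat c_i$ for $c_i$ viewed as a relative class.
\item In forming relative cohomology, a map that is not an inclusion is replaced by the inclusion into its mapping cylinder.
\end{itemize}

\section{Counting rank $3$ bundles on $\CP^5$}\label{sec:count}

We use Bott's theorem that $\pi_kBU$ is $0$ for $k$ odd and $\Z$ for $k>0$ even, together with three groups computed by Mimura and Toda \cite{MT}:
\[\pi_8BU(3)=0,\qquad \pi_{10}BU(3)=\Z/3,\qquad \pi_{10}BU(4)=\Z/2.\]
We also use some standard facts about spheres \cite{Toda}. For $n\geq3$, the groups $\pi_{n+1}S^n$ and $\pi_{n+2}S^n$ have order $2$, with generators $\eta$ and $\eta^2$. Further, $\pi_9S^5=\Z/2$ and $\pi_{10}S^7=\Z/24$. The mod $3$ operation $P^1$ is nonzero on $H^7(S^7\cup_\alpha e^{11};\F_3)$ exactly when $\alpha\notin3\pi_{10}S^7$.

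\subsection{The pair $(BU,BU(3))$ and transitivity}

Put $\Pi_k=\pi_k(BU,BU(3))=\pi_{k-1}(U/U(3))$. Let $\delta\colon S^7\to BU(3)$ be the inclusion of the fiber of $BU(3)\to BU(4)$. It is the boundary of a generator of $\Pi_8$.

\begin{lem}\label{lem:pair}\leavevmode
\begin{enumerate}
\item $\Pi_k=0$ for $k\le7$ and for $k=9$.
\item Evaluation of $\hat c_4$ is an isomorphism $\Pi_8\to\Z$, and evaluation of $\hat c_5$ is an isomorphism $\Pi_{10}\to2\Z$.
\item The map $\delta_*\colon\pi_{10}S^7\to\pi_{10}BU(3)$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
The space $U/U(n)$ is $2n$-connected, and $\Pi_9$ lies between $\pi_9BU=0$ and $\pi_8BU(3)=0$ in an exact sequence. This gives (1).

By the relative Hurewicz theorem, $\hat c_{n+1}$ maps $\pi_{2n+2}(BU,BU(n))$ isomorphically to $\Z$. The case $n=3$ is the first half of (2). The case $n=4$ identifies $\hat c_5\colon\Pi_{10}\to\Z$ with the map $p_*$ in the exact sequence
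\[\pi_{10}S^9\xrightarrow{\partial}\pi_9S^7\to\Pi_{10}\xrightarrow{p_*}\pi_9S^9\xrightarrow{\partial}\pi_8S^7\to\Pi_9=0\]
of the bundle $S^7\to U(5)/U(3)\to S^9$. The second $\partial$ takes a generator to $\eta$, so the first takes $\eta$ to $\eta^2$. Hence $p_*$ is injective with image $2\Z$.

Finally, $\pi_{10}BU(3)\to\pi_{10}BU(4)$ is a map $\Z/3\to\Z/2$. It is zero, which gives (3).
\end{proof}

Let $M=S^1\times X$, and let $M'=(S^1\times Y)\cup(\{1\}\times X)$ be its $10$-skeleton. For a map $f\colon M'\to BU(3)$, let $o(f)\in\pi_{10}BU(3)$ be the composite of $f$ with the attaching map of the $11$-cell of $M$. We use two standard facts of obstruction theory. They express the exactness of the homotopy sequence of the fibration $\operatorname{Map}(X,BU(3))\to\operatorname{Map}(Y,BU(3))$.
\begin{itemize}
\item[(O1)] Two bundles lie in the same orbit of $\pi_{10}BU(3)$ if and only if their restrictions to $Y$ are isomorphic.
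\item[(O2)] The stabilizer of $V$ consists of the classes $o(f)$, where $f\colon M'\to BU(3)$ ranges over the maps equal to $V$ on $\{1\}\times X$.
\end{itemize}

\begin{prop}\label{prop:transitive}
Any two elements of $\V_a$ lie in the same orbit.
\end{prop}

\begin{proof}
The Chern character is injective on $K(X)$, so the two bundles become homotopic in $BU$. Restrict a homotopy to $Y\times I$. The relative cells of $(Y\times I,Y\times\partial I)$ have dimensions $1,3,5,7,9$. By Lemma~\ref{lem:pair}(1), the homotopy can be deformed into $BU(3)$ with its ends fixed. Now apply (O1).
\end{proof}

\subsection{Stabilizers}

Fix $V\in\V_a$ and put $N=D^2\times X$. A \emph{test map} is a map of pairs
\[F\colon(N,M')\to(BU,BU(3))\]
that equals $V$ on $\{1\}\times X$. We write $o(F)$ for $o(F|_{M'})$.

The pair $N\supset N'=(D^2\times Y)\cup(\{1\}\times X)$ is a deformation retraction, and $N'$ is obtained from $M'$ by attaching even-dimensional cells. Since $\pi_{\od}BU=0$, every map $f$ in (O2) extends to a test map. So \emph{the stabilizer of $V$ is the set of classes $o(F)$ of test maps.}

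Let $\iota$ generate $H^2(D^2,S^1)$. Then $H^*(N,M)=\iota\cdot H^*(X)$, and this agrees with $H^*(N,M')$ in degrees at most $10$. A test map therefore determines integers $u$ and $v$ by
\[F^*\hat c_4=u\,\iota x^3,\qquad F^*\hat c_5=v\,\iota x^4.\]

\begin{claim}\label{claim:wu}
We have $o(F)=0$ if and only if $(a_1^2+a_2)u-a_1v\equiv0\pmod3$.
\end{claim}

\begin{claim}\label{claim:realize}
There is a test map with $(u,v)=(0,\pm2)$, and there is one with $u=\pm1$.
\end{claim}

Granting these, we can determine the stabilizer.

\begin{prop}\label{prop:stabilizer}
The stabilizer of $V$ is zero if $a_1\equiv a_2\equiv0\pmod3$, and is all of $\pi_{10}BU(3)$ otherwise.
\end{prop}

\begin{proof}
If $a_1\equiv a_2\equiv0$, then $o(F)=0$ for every test map, by Claim~\ref{claim:wu}. If $a_1\not\equiv0$, the first map of Claim~\ref{claim:realize} has $o(F)\ne0$. If $a_1\equiv0$ and $a_2\not\equiv0$, the second one does. A nonzero subgroup of $\Z/3$ is the whole group.
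\end{proof}

\subsection{Proofs of the claims}

\begin{proof}[Proof of Claim~\ref{claim:wu}]
Cohomology has coefficients in $\F_3$ in this proof. In terms of Chern roots, $P^1c_4$ is the monomial symmetric function $\sum t_1^3t_2t_3t_4$, which equals $(c_1^2-2c_2)c_4-c_1c_5+6c_6$. This gives Wu's formula
\begin{equation}\label{eq:wu}
P^1c_4-(c_1^2+c_2)c_4+c_1c_5=0\quad\text{in }H^{12}(BU).
\end{equation}

Let $E=BU(3)\cup_{M'}M$, the space obtained by attaching an $11$-cell to $BU(3)$ along $o(F)$. Using $F$ on that cell, we get a map $E\to BU$ and a map of triples
\[F\colon(N,M,M')\to(BU,E,BU(3)).\]
The group $H^*(E,BU(3))$ has a single generator $e$, of degree $11$. So $\hat c_4$ and $\hat c_5$ lift uniquely to $H^*(BU,E)$, and we can form
\[w=P^1\hat c_4-(c_1^2+c_2)\hat c_4+c_1\hat c_5\in H^{12}(BU,E).\]
By \eqref{eq:wu}, $w$ maps to zero in $H^{12}(BU,BU(3))\subset H^{12}(BU)$. Hence
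\[w=\lambda\,\partial e\quad\text{for some }\lambda\in\F_3,\]
where $\partial$ is the coboundary of the triple. We compute $\lambda$ in two ways.

First pull back along $F$. The class $F^*e$ generates $H^{11}(M,M')$, so $F^*\partial e=\pm\iota x^5$. Since $P^1(\iota x^3)=3\iota x^5=0$, we find
\[\lambda=\pm\big((a_1^2+a_2)u-a_1v\big).\]

Next, use Lemma~\ref{lem:pair}(3) to write $o(F)=\delta\circ\alpha$, and put $A=S^7\cup_\alpha e^{11}$. Then $\delta$ extends to a map $A\to E$ of degree one on the $11$-cell. Extend the composite $A\to BU$ over the cone $CS^7$ by the generator of $\Pi_8$, and then over the remaining $12$-cell of the cone $CA$, using $\pi_{11}BU=0$. This gives a map
\[G\colon(CA,A,S^7)\to(BU,E,BU(3)).\]
Identify $H^j(CA,A)$ with $\widetilde H^{j-1}(A)$. The class $G^*\partial e$ generates $H^{11}(A)$, and $G^*\hat c_4$ generates $H^7(A)$ by Lemma~\ref{lem:pair}(2). Since $CA$ is contractible, $G^*c_1=G^*c_2=0$, and so $G^*w=P^1G^*\hat c_4$. Thus $\lambda=0$ if and only if $P^1$ vanishes on $H^7(A)$, that is, if and only if $\alpha\in3\pi_{10}S^7$. This subgroup is the kernel of the surjection $\delta_*\colon\Z/24\to\Z/3$. So $\lambda=0$ if and only if $o(F)=0$.
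\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:realize}]
For $k=3$ or $4$, consider the manifold $D^2\times\CP^k$. At a point of its boundary, away from $\{1\}\times\CP^k$ and $D^2\times\CP^{k-1}$, pinch off a small half-ball. Map the resulting copy of $(D^{2k+2},S^{2k+1})$ by a generator of $\Pi_{2k+2}$, and map the rest by projection to $\CP^k$ followed by $V$. We obtain a map
\[(D^2\times\CP^k,\,S^1\times\CP^k)\to(BU,BU(3)),\]
which we extend by $V$ on $\{1\}\times X$.

For $k=4$ this map is defined on $N'$, and composing with the retraction $N\to N'$ gives a test map. It has $u=0$ because $D^2\times\CP^3$ is sent into $BU(3)$, and $v=\pm2$ by Lemma~\ref{lem:pair}(2).

For $k=3$, first extend over the $9$-cell of $M'$, using $\pi_8BU(3)=0$. Then extend over the remaining $10$-cell of $N'$, using $\pi_9BU=0$. The resulting test map has $u=\pm1$ by Lemma~\ref{lem:pair}(2).
\end{proof}

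\subsection{The Schwarzenberger condition}

\begin{prop}\label{prop:exists}
The set $\V_a$ is nonempty if and only if $a$ satisfies $S_5$.
\end{prop}

\begin{proof}
We begin with the well-known stable statement (compare \cite{AThomas}). The image of the Chern character on $K(X)$ has $\Z$-basis $(e^x-1)^r$ for $0\le r\le5$, and
\[\sum_{j=1}^3e^{d_jx}=\sum_{r=0}^5\Big(\sum_{j=1}^3\binom{d_j}{r}\Big)(e^x-1)^r.\]
The coefficients for $r=0,1$ are $3$ and $a_1$. So $S_5$ holds if and only if some map $h\colon X\to BU$ has total Chern class $1+a_1x+a_2x^2+a_3x^3$.

It remains to deform such an $h$ into $BU(3)$. By Lemma~\ref{lem:pair}(1), this can be done on $\CP^3$. Suppose that $h(\CP^{k-1})\subset BU(3)$, where $k=4$ or $5$. The $2k$-cell defines an element of $\Pi_{2k}$ on which $\hat c_k$ takes the value $\langle c_k(h),[\CP^k]\rangle=0$. This element is zero by Lemma~\ref{lem:pair}(2), so the deformation extends over $\CP^k$.
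\end{proof}

Propositions~\ref{prop:transitive}, \ref{prop:stabilizer} and~\ref{prop:exists} prove Theorem~\ref{thm:count}.

\section{Defining an invariant by conjugation}\label{sec:rho}

\subsection{The invariant $\rho$ separates bundles with equal Chern classes}

Let $\kappa\colon BU(3)\to BU(3)$ be induced by complex conjugation of matrices, so that $V^\dagger=\kappa\circ V\circ\tau$. Each of $\kappa$ and $\tau$ multiplies $c_i(V)$ by $(-1)^i$. Hence $\dagger$ preserves $\V_a$.

\begin{lem}\label{lem:reflect}
For $\sigma\in\pi_{10}BU(3)$ we have $(\sigma\cdot V)^\dagger\cong(-\sigma)\cdot V^\dagger$.
\end{lem}

\begin{proof}
In the exact sequence $\pi_9SU(2)\to\pi_9SU(3)\to\pi_9S^5$, the second map is a map $\Z/3\to\Z/2$, so the first is onto. On $SU(2)$, complex conjugation is the inner automorphism given by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It therefore acts trivially on homotopy groups, and $\kappa_*\sigma=\sigma$.

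The pinch map of Construction~\ref{const:action} commutes with $\tau$. On the pinched sphere, $\tau$ is induced by conjugation of $\C^5$ and has degree $(-1)^5=-1$. Thus $(\sigma\cdot V)^\dagger\cong(-\kappa_*\sigma)\cdot V^\dagger=(-\sigma)\cdot V^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
The action on $\V_a$ is free and transitive by Theorem~\ref{thm:count}, so $\rho$ is well defined. By Lemma~\ref{lem:reflect},
\[(\sigma\cdot V)^\dagger\cong(-\sigma)\cdot V^\dagger\cong(\rho(V)-\sigma)\cdot V\cong(\rho(V)-2\sigma)\cdot(\sigma\cdot V).\]
Hence $\rho(\sigma\cdot V)=\rho(V)-2\sigma=\rho(V)+\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Computing $\rho$ on bundles defined over $\mathbb R$}

\begin{cor}
Let $V$ have rank $3$, with $c_1\equiv c_2\equiv0\pmod3$. Then $\rho(V^\dagger)=-\rho(V)$, and $\rho(V)=0$ if and only if $V^\dagger\cong V$. In particular, $\rho(V)=0$ if $V$ is a sum of line bundles, or an algebraic bundle defined over $\mathbb R$.
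\end{cor}

\begin{proof}
Theorem~\ref{thm:rho} gives $\rho(V^\dagger)=2\rho(V)$, and the second assertion is immediate from the definition. If $V$ is algebraic, then $V^\dagger$ underlies its Galois conjugate. Every line bundle on $\CP^5$ is defined over $\mathbb R$.
\end{proof}

\begin{rmk}
Opie asks whether $\rho$ of an algebraic bundle can be described by sheaf cohomology \cite[Section 4.4]{Opie}. Galois conjugation preserves the dimensions $h^i(V(k))$ and negates $\rho$. So a formula in terms of these dimensions alone can exist only if $\rho$ vanishes on all algebraic bundles.
\end{rmk}

\section{Comparison with the $\tmf$-valued invariant}\label{sec:compare}

Nothing above depends on this section. Its purpose is to show that $\rho$ in Theorem~\ref{thm:main} may be read with either definition. From \cite{Opie} we take only the definition. Spectra are localized at $3$, and all rank $3$ bundles on $X$ have $c_1\equiv c_2\equiv0\pmod3$.

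\subsection{Opie's definition}

Let $R=\tmf_{(3)}$. Through degree $20$, the group $\pi_*R$ is the sum of copies of $\Z_{(3)}$ in degrees $0,8,12,16,20$ and copies of $\Z/3$ generated by $\alpha_1,\beta_1,\alpha_1\beta_1,\beta_1^2$ in degrees $3,10,13,20$ \cite{Bauer}. Because $P^1$ detects $\alpha_1$ and $\beta_1=\pm\langle\alpha_1,\alpha_1,\alpha_1\rangle$, the Atiyah--Hirzebruch spectral sequence of a spectrum with even cells has the standard differentials
\begin{equation}\label{eq:diff}
d_4(\beta_1z)=\pm\alpha_1\beta_1\,P^1z,\qquad d_8(\alpha_1\beta_1z)=\pm\beta_1^2\,P^1P^1z.
\end{equation}

The idempotents $(1\pm\tau)/2$ split $\Sigma^\infty_+\CP^n$ as $\CP^n_\ev\vee\CP^n_\od$, with cells in dimensions congruent to $0$ and $2$ modulo $4$, respectively. Since $P^1x^3=0$ and $P^1x^5=2x^7$, the spectral sequence gives
\begin{equation}\label{eq:groups}
R^{-3}(X_\od)\cong\pi_{13}R,\qquad R^0(\CP^7_\od)=0.
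\end{equation}
The first isomorphism is induced by the collapse to the top cell. For $r\in R^{-3}(X)$, let $r^-\in\pi_{13}R$ be its component on $X_\od$. Then $(\tau^*r)^-=-r^-$.

Let $B$ be the homotopy fiber of $c_1\colon BU(3)\to K(\Z/3,2)$. This is the classifying space of the triple cover $SU(3)\times U(1)$ of $U(3)$, and each of our bundles lifts to $B$, uniquely up to homotopy. Let $\gamma$ be the universal bundle, and let $T$ be the Thom spectrum of $\C^3-\gamma$ over the $26$-skeleton of $B$. Opie's definition has two ingredients \cite[Sections 3, 4.2 and 4.3]{Opie}.
\begin{itemize}
\item The first is a class $\tilde\rho\in R^{-3}(T)$. It is normalized to take the value $\alpha_1\beta_1$ on the element of $\pi_{10}T$ given by a generator $\sigma_0$ of $\pi_{10}BU(3)$ and its stable trivialization.
\item The second is a choice of $R$-Thom class $U$ for $\C^3-V$, that is, a nullhomotopy of the associated map $\Sigma^\infty_+X\to bgl_1R$ \cite{ABGHR}. This map factors through the image-of-$J$ spectrum $bj$, whose homotopy groups in degrees at least $2$ are concentrated in multiples of $4$. Call $U$ \emph{admissible} if it lifts the integral Thom class and if, on $X_\od$, it comes from the unique nullhomotopy of $X_\od\to bj$.
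\end{itemize}
With $U$ admissible, write $V^*\tilde\rho=r\,U$ with $r\in R^{-3}(X)$. Opie's invariant is the top-cell component $\rho_\tmf(V)=r^-$.

\subsection{The two definitions agree}

\begin{prop}
Identify $\pi_{10}BU(3)$ with $\Z/3$ by means of $\sigma_0$. For any class $\tilde\rho$ normalized as above, $\rho_\tmf(V)=\rho(V)\,\alpha_1\beta_1$.
\end{prop}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:two}
\rho_\tmf(\sigma_0\cdot V)=\rho_\tmf(V)+\alpha_1\beta_1,\qquad\rho_\tmf(V^\dagger)=-\rho_\tmf(V).
\end{equation}
Indeed, $V^\dagger\cong\rho(V)\cdot V$ then gives $-\rho_\tmf(V)=\rho_\tmf(V)+\rho(V)\alpha_1\beta_1$, and $-2=1$ in $\Z/3$.

For the first identity, the stable trivialization of $\sigma_0$ identifies the stable bundle $V\vee\sigma_0$ on $X\vee S^{10}$ with the pullback of $V$ from $X$. Give it the pullback of $U$ as Thom class. By the normalization, the coefficient of $(V\vee\sigma_0)^*\tilde\rho$ is then $r$ plus the class $\alpha_1\beta_1$ on $S^{10}$. Pulling back along the pinch map gives the identity, because admissibility depends only on the stable bundle.

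We prove the second identity in three steps.

\emph{Step 1.} Extend $\C^3-V$ to a virtual bundle $h$ on $\CP^7$, which is possible because $K(\CP^7)\to K(X)$ is onto. We claim that $\rho_\tmf(V)$ can be computed from any Thom class of $h$ that lifts the integral one.

An admissible $U$ extends to a Thom class of $h$. On the odd summand, this holds because $\CP^7_\od\to bj$ also has a unique nullhomotopy. On the even summand, the only obstruction lies in $\pi_{12}bgl_1R=\pi_{11}R=0$. Two Thom classes of $h$ lifting the integral one differ by a unit $w\in R^0(\CP^7)$ whose value at a point is $1$. By \eqref{eq:groups}, $\tau^*w=w$. So multiplication by $w$ preserves both summands of $R^{-3}(X)$. It is the identity on the odd one, which is supported on the top cell. Hence $(wr)^-=r^-$, proving the claim.

\emph{Step 2.} Conjugation on $B$, $\gamma$ and $\C^3$ induces a map $\kappa\colon T\to T$ of degree one on the bottom cell. We claim that $V^*\kappa^*\tilde\rho=V^*\tilde\rho$.

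The class $\kappa^*\tilde\rho-\tilde\rho$ vanishes on the bottom cell. Modulo filtration greater than $10$, it is therefore represented by a permanent cycle $\alpha_1\beta_1z$ with $z\in H^{10}(T;\F_3)$. No earlier differential hits the target of $d_8$, since $\pi_{15}R=\pi_{17}R=\pi_{19}R=0$. So $P^1P^1z=0$ by \eqref{eq:diff}.

In this range, $H^*(T;\F_3)=\F_3[t,c_2,c_3]\,\theta$, where $c_1=3t$ integrally and $\theta$ is the Thom class. We have
\[P^1t=t^3,\qquad P^1c_2=c_2^2,\qquad P^1c_3=c_2c_3,\qquad P^1\theta=-c_2\theta.\]
Modulo $c_2$, write $z=(mt^5+nt^2c_3)\theta$. Then $P^1P^1z=(2mt^9+2nt^6c_3)\theta$ modulo $c_2$, which forces $m=n=0$. Thus $z$ is divisible by $c_2$, and $V^*z=0$ because $3$ divides $a_2$. The claim follows, since $X$ has dimension $10$.

\emph{Step 3.} Let $\hat U$ be a Thom class of $h$ extending $U$. The virtual bundle $\tau^*\overline h$ extends $\C^3-V^\dagger$. Conjugation identifies the Thom spectra of $h$ and $\overline h$, with degree one on fibers because $h$ has virtual rank zero. So $\tau^*\hat U$ is a Thom class of $\tau^*\overline h$ lifting the integral one. By Step 1, we may use $\tau^*U$ to compute $\rho_\tmf(V^\dagger)$. By Step 2,
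\[(V^\dagger)^*\tilde\rho=\tau^*V^*\kappa^*\tilde\rho=\tau^*(r\,U)=(\tau^*r)(\tau^*U).\]
Hence $\rho_\tmf(V^\dagger)=(\tau^*r)^-=-r^-$, which is the second identity in \eqref{eq:two}.
\end{proof}

\end{document}
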